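\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{Vol}}

\begin{document}

\title[Persistence with an arbitrary spectral singularity]{Persistence of stationary Gaussian fields with an arbitrary spectral singularity at the origin}
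\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that a stationary Gaussian field on $\R^d$ or $\Z^d$ is positive on a ball of radius $T$, when its spectral measure blows up at the origin at an arbitrary rate. For a class of spectral measures that allows singular continuous parts, we prove that minus its logarithm is asymptotic to $mC_T\log(T^d/C_T)$. Here $C_T$ is the capacity of the ball and $m$ is the mass of an explicit set of frequencies. The formula holds for all radii if the capacity grows regularly, and always along a set of logarithmic density one. This extends a theorem of Feldheim, Feldheim and Muirhead and confirms their prediction for marginal singularities. We show that exceptional radii do occur, which answers two of their questions in the negative, and we prove a variational formula that needs no regularity. We also describe the conditioned field in the Cameron--Martin norm.
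\end{abstract}
\maketitle

\section{Introduction}

Consider a centred stationary Gaussian field (SGF) $f\not\equiv0$, indexed by $\Z^d$, or by $\R^d$ with continuous paths. Write $K$ for its covariance and $\mu$ for its spectral measure, so that $K(x)=\F[\mu](x)=\int e^{-2\pi i\langle\lambda,x\rangle}d\mu(\lambda)$. The cost of \emph{persistence} on a compact set $D$ is
\[ \theta(D):=-\log\P[f\ge0\text{ on }D], \]
and we put $\theta(T):=\theta(B(T))$ for the closed centred ball of radius $T$. When $\mu$ has a lot of mass near the origin, the field persists by rising far above zero. This effect is called \emph{entropic repulsion}.

On the line, Newell and Rosenblatt \cite{nr62} gave the first bounds for slowly decaying correlations. For non-negative, non-integrable $K$ that vary regularly with index in $[-1,0)$, Dembo and Mukherjee \cite{dm17} proved that $\theta(T)\asymp T\log I(T)/I(T)$, where $I(T)=\int_0^TK$, and asked when the ratio converges. The role of $\mu$ near the origin was developed in \cite{ffn21,ffm25}. In higher dimensions, sharp asymptotics and entropic repulsion were obtained for the Gaussian free field in \cite{bdz95,dg99}.

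The most general sharp result so far is due to Feldheim, Feldheim and Muirhead \cite{ffm26}. Let $C_T$ be the capacity of $B(T)$, defined below, and let $\mu_{a.c.}$ and $\mu_{s.c.}$ be the absolutely continuous and singular continuous parts of $\mu$. They assume:
\begin{enumerate}[(F1)]
\item $\log\mu[B(\delta)]/\log\delta\to\alpha\in[0,d)$ as $\delta\to0$;
\item $\mu_{a.c.}\ne0$ and $\mu_{s.c.}=0$;
\item $C_{T+T^{1-\eps}}\sim C_T$ for every $\eps>0$.
\end{enumerate}
Their Theorem 1 then states that
\begin{equation}\label{e:ffm}
\theta(T)\sim\|\mu_{a.c.}\|\,(d-\alpha)\,C_T\log T.
\end{equation}
They ask whether (F3) is needed, and what happens for marginal singularities ($\alpha=d$), which their method does not reach.

In this paper we address all three hypotheses. We replace (F1) by the bare existence of a singularity, so that marginal singularities and singularities with no exponent fall under one formula. We relax (F2), and find that a singular continuous component may contribute all of its mass or none of it, according to its dimension. We show that (F3) cannot be deleted from \eqref{e:ffm}, and give a formula that holds without it. Our upper bound on the probability rests on a different method from that of \cite{ffm26}, based on a transport inequality.

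\smallskip
\textbf{Notation.} The relations $a\sim b$ and $a\asymp b$ mean that $a/b\to1$ and that $\log(a/b)$ is bounded. The total mass of $\mu$ is $\|\mu\|=K(0)$, the volume of the unit ball is $\omega_d$, and $\mathcal P(D)$ is the set of probability measures on $D$. Positive constants $c$ may change between lines and never depend on $T$ or $D$. For discrete fields, spatial sets are subsets of $\Z^d$, their volume is their cardinality, and frequencies lie in the torus.

\subsection{Persistence and entropic repulsion}
Our only assumption at the origin is
\begin{equation}\label{e:sing}
\text{(Singularity)}\qquad \delta^{-d}\mu[B(\delta)]\to\infty\quad\text{as }\delta\to0.
\end{equation}
Let $H$ be the reproducing kernel (Cameron--Martin) space of $f$. It consists of the real functions $\F[\psi\,d\mu]$, normed by $\|\psi\|_{L^2(\mu)}$. The \emph{capacity} of a non-empty compact set is
\[ \capa(D):=\inf\{\|h\|_H^2:h\in H,\ h\ge1\text{ on }D\}, \]
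and when this is finite the minimiser $h_D$ is the \emph{equilibrium potential}. Set
\[ C_T:=\capa(B(T)),\qquad h_T:=h_{B(T)},\qquad L_T:=\log(T^d/C_T). \]
Under \eqref{e:sing} we have $L_T\to\infty$ (Lemma \ref{l:cap}).

We sort frequencies by comparing the spectral mass around them with $1/C_T$. A frequency $\lambda$ is
\begin{itemize}
\item \emph{light} if, for some $\kappa>0$, $\ C_T\,\mu[\lambda+B(1/T)]\le e^{-\kappa L_T}$ for all large $T$;
\item \emph{heavy} if $C_TL_T\,\mu[\lambda+B(1/T)]\to\infty$.
\end{itemize}
These conditions define disjoint symmetric sets. They are Borel, since by monotonicity it suffices to test countably many $T$. Let $\mu_{\rm light}$ and $\mu_{\rm heavy}$ be the restrictions of $\mu$ to them. We say that a spectral measure $\mu'$ has \emph{sparse correlations} if, for every $\delta>0$,
\[ \vol\{x\in B(3T):|\F[\mu'](x)|>\delta\}\le e^{o(L_T)}. \]
This holds whenever $\F[\mu']$ tends to zero at infinity, however slowly. Our replacement for (F2) is
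\begin{equation}\label{e:split}
\text{(Splitting)}\qquad \mu=\mu_{\rm light}+\mu_{\rm heavy},\quad\text{and }\mu_{\rm light}\ne0\text{ has sparse correlations.}
\end{equation}
Given \eqref{e:sing}, condition (F2) implies \eqref{e:split} with $\mu_{\rm light}=\mu_{a.c.}$. Indeed, atoms are heavy. Lebesgue almost every $\lambda$ satisfies $\mu[\lambda+B(1/T)]=O(T^{-d})$ and so is light. Finally, $\F[\mu_{a.c.}]\to0$ by the Riemann--Lebesgue lemma.

For $\gamma>0$ put $T_\gamma:=T(1-e^{-\gamma L_T})$. An unbounded set $\mathcal R$ of radii is \emph{regular} if, for every $\gamma>0$, $C_{T_\gamma}\sim C_T$ as $T\to\infty$ in $\mathcal R$. For example, $[1,\infty)$ is regular if $C_T$ is regularly varying.

\begin{theorem}[Log-asymptotics for an arbitrary singularity]\label{t:main}
Let $f$ be an SGF on $\R^d$ or $\Z^d$ satisfying \eqref{e:sing} and \eqref{e:split}, and let $m=\|\mu_{\rm light}\|$. Then
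\begin{equation}\label{e:main}
\theta(T)\sim m\,C_T\log\frac{T^d}{C_T}
\end{equation}
as $T\to\infty$ in any regular set. Moreover, there always exists a regular set of logarithmic density one.
\end{theorem}

This contains \eqref{e:ffm}. Under (F1) one has $C_T=T^{\alpha+o(1)}$ \cite[Corollary 2.12]{ffm26}, so $L_T\sim(d-\alpha)\log T$, and (F3) then makes $[1,\infty)$ regular.

The restriction on the radii cannot be omitted. At exceptional radii the logarithmic factor may be lost altogether. Write $\tilde f_T$ for $f$ conditioned to be non-negative on $B(T)$.

\begin{proposition}\label{p:counter}
For every $\alpha\in(0,1)$ there is an SGF on $\R$, and one on $\Z$, that satisfies {\rm(F1)} and {\rm(F2)} and for which, along a sequence $T\to\infty$,
\[ \theta(T)=O(C_T)\qquad\text{and}\qquad\min_{x\in B(T)}\E[\tilde f_T(x)]=O(1). \]
\end{proposition}

Thus (F1) and (F2) imply neither \eqref{e:ffm} nor $\theta(T)\asymp C_T\log T$. The answer to Questions 1 and 2 of \cite{ffm26}, and to the second part of their Question 4, is therefore negative.

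Our second result identifies the cost when no regularity is available. The \emph{cells} of a compact set $D$ are its non-empty intersections with the cubes $z+[-\frac12,\frac12]^d$, indexed by $z\in\Z^d$. For discrete fields they are the points of $D$. Given $m>0$, define
\[ \Psi(D):=\inf\Big\{\tfrac12\|h\|_H^2+\sum_{Q\text{ cell of }D}e^{-(\min_Qh)^2/2m}\ :\ h\in H,\ h\ge0\text{ on }D\Big\}. \]

\begin{theorem}[Variational formula]\label{t:var}
Let $f$ be an SGF on $\R^d$ or $\Z^d$ satisfying {\rm(F2)}, and let $m=\|\mu_{a.c.}\|$. For every $\eps>0$ there is $A<\infty$ such that, for every non-empty compact set $D$ of finite capacity,
\[ |\theta(D)-\Psi(D)|\le\eps\Psi(D)+A\capa(D). \]
\end{theorem}

Nothing is assumed here about the shape of $D$ or about $\mu$ near the origin. Hence $\theta(D)\sim\Psi(D)$ along any sequence of sets on which either quantity is much larger than the capacity. The last error term is needed: white noise on $\Z^d$ has $\theta(D)=|D|\log2$ and $\Psi(D)=\capa(D)=|D|$. A related functional was obtained by Li and Shi \cite{ls26} for the free field above a wall in a critical window of depths, a regime we do not consider.

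Our third result describes the conditioned field.

\begin{theorem}[Entropic repulsion]\label{t:er}
Assume \eqref{e:sing}. There are couplings of $\tilde f_T$ with $f$ that have the following properties.
\begin{enumerate}[{\rm(i)}]
\item Suppose \eqref{e:split} holds, and let $\ell_T=\sqrt{2mL_T}$ with $m=\|\mu_{\rm light}\|$. Then, as $T\to\infty$ in any regular set,
\begin{equation}\label{e:er}
\E\big\|\tilde f_T-f-\ell_Th_T\big\|_H^2=o\big(\|\ell_Th_T\|_H^2\big).
\end{equation}
In particular, along such a set, $\ell_T^{-1}\int\tilde f_T\,d\eta_T-\int h_T\,d\eta_T\to0$ in $L^2$ for all compactly supported signed measures $\eta_T$ with $\var[\int f\,d\eta_T]=O(1/C_T)$.
\item Suppose $\mu=\mu_{\rm light}$, as is the case if $\mu$ has a density. Then, as $T\to\infty$,
\[ \frac1{T^d}\sum_{Q\text{ cell of }B(T)}\ \max_{x\in Q}\ \E\big|\tilde f_T(x)-\E[\tilde f_T(x)]-f(x)\big|^2\to0. \]
\end{enumerate}
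\end{theorem}

Part (i) contains \cite[Theorem 2]{ffm26}, whose test measures satisfy the variance bound by \cite[Corollary 2.14]{ffm26}. Part (ii) says that the recentred field looks like $f$ around most points of the ball. This is a spatially averaged answer to Question 5 of \cite{ffm26}.

\subsection{Universality for marginal singularities}
For slowly varying singularities the capacity can be computed, and \eqref{e:main} becomes explicit.

\begin{theorem}[Marginal singularities]\label{t:marg}
Let $w$ be slowly varying with $w(T)\to\infty$, and suppose that one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $K(x)\sim k(|x|)$ at infinity, where $k>0$ is regularly varying of index $-d$, and $\int_{B(T)}K\sim w(T)$;
\item near the origin $\mu$ has a density $\rho$, and $\rho(\lambda)\sim w(1/|\lambda|)$ as $\lambda\to0$;
\item near the origin $\mu$ is radial (which is automatic if $d=1$), and $\mu[B(\delta)]\sim\omega_d\delta^dw(1/\delta)$.
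\end{enumerate}
Then \eqref{e:sing} holds and $C_T\sim\omega_dT^d/w(T)$. If \eqref{e:split} also holds, then
\[ \theta(T)\sim m\,\omega_d\,T^d\,\frac{\log w(T)}{w(T)}\qquad\text{as }T\to\infty. \]
\end{theorem}

\subsection{Applications}

\begin{example}[Logarithmic singularities]
Suppose $\mu$ has a density and $\mu[B(\delta)]\sim\delta^d(\log1/\delta)^\beta$ with $\beta>0$. Suppose also that $d=1$, or more generally that (ii) or (iii) above holds. Then
\[ \theta(T)\sim\omega_d^2\,\|\mu\|\,\beta\,T^d(\log T)^{-\beta}\log\log T. \]
This is the formula proposed in \cite[Question 3]{ffm26}, with its constant identified. Without any isotropy, Theorem \ref{t:main} gives the proposed formula whenever $C_T\sim cT^d(\log T)^{-\beta}$, with $c$ in place of $\omega_d^2$.
\end{example}

\begin{example}[Borderline correlations]
Let $d=1$ and $K(0)=1$, and let $K$ be eventually positive, regularly varying of index $-1$ and not integrable. Then $K\in L^2$, so $\mu$ has a density, and
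\[ \theta([0,T])\sim\frac12\cdot\frac{T\log I(T)}{I(T)}. \]
So at index $-1$ the limit sought in \cite[Remark 1.4]{dm17} exists and equals $1/2$. For $K(x)=1/(1+|x|)$ the cost is asymptotic to $T\log\log T/(2\log T)$.
\end{example}

\begin{example}[A transition caused by a singular component]
Under (F1), a frequency is light exactly when the lower local dimension of $\mu$ there exceeds $\alpha$. It is heavy if the upper local dimension is less than $\alpha$.

For instance, let $d\ge2$ and $\alpha\in(0,d)$. Take a field on $\R^d$ whose spectral density satisfies $\rho(\lambda)\sim|\lambda|^{\alpha-d}$ at the origin and is bounded outside each neighbourhood of it. Add an independent monochromatic random wave of variance $b$, whose spectral measure is uniform on the unit sphere. By \cite[Theorem 7]{ffm26}, $C_T\sim c_0T^\alpha$ with $c_0=c_0(\alpha,d)$. Points of the sphere have $\mu[\lambda+B(1/T)]\asymp T^{1-d}$, and the covariance of the wave tends to zero. Hence
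\[ \theta(T)\sim\big(\|\rho\|_{L^1}+b\,\id_{\{\alpha<d-1\}}\big)(d-\alpha)\,c_0\,T^\alpha\log T. \]
\end{example}

\subsection{General bounds on the persistence probability}
Theorem \ref{t:main} follows from two bounds that do not require \eqref{e:split}.

\begin{theorem}[General bounds]\label{t:bounds}
Assume \eqref{e:sing}.
\begin{enumerate}[{\rm(i)}]
\item With $m^+=\|\mu\|-\|\mu_{\rm heavy}\|$, we have $\theta(T)\le(m^++o(1))\,C_TL_T$.
\item Let $\Lambda_0$ be a symmetric Borel set of light frequencies such that $\mu|_{\Lambda_0}$ has sparse correlations and $m^-=\mu[\Lambda_0]>0$. For every $\eps>0$ there is $\gamma>0$ such that $\theta(T)\ge(m^--\eps)\,C_{T_\gamma}L_T$ for all large $T$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main} given Theorem \ref{t:bounds}]
Let $\Lambda_0$ be the set of all light frequencies. By \eqref{e:split} we have $m^-=m^+=m$, and on a regular set $C_{T_\gamma}\sim C_T$. This gives \eqref{e:main}. The last assertion is Proposition \ref{p:reg} below.
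\end{proof}

\begin{corollary}
Assume \eqref{e:sing}, $\mu_{a.c.}\ne0$, and $\mu[B(2\delta)]\le c\mu[B(\delta)]$ for all $\delta>0$. Then
\[ \theta(T)\asymp\frac{\log(T^d\mu[B(1/T)])}{\mu[B(1/T)]}. \]
If also $\mu_{s.c.}=0$, then $\theta(T)\sim\Psi(B(T))$ as $T\to\infty$, with no exceptional radii.
\end{corollary}
\begin{proof}
Doubling gives $C_T\asymp1/\mu[B(1/T)]$ by \cite[Lemma 2.11]{ffm26}, and so $C_{T/2}\asymp C_T$. Apply Theorem \ref{t:bounds} with $\mu|_{\Lambda_0}=\mu_{a.c.}$, and then Theorem \ref{t:var}.
\end{proof}

\subsection{Heuristics and outline of the proof}
Raising the field to height $\ell$ costs $\ell^2C_T/2$. The heavy frequencies carry $o(C_TL_T)$ degrees of freedom on $B(T)$, so they can be damped at negligible cost. The rest of the field then violates the constraint in about $T^de^{-\ell^2/2m}$ cells. This number falls to $C_T$ when $\ell^2=2mL_T$, which suggests \eqref{e:main}. The strategy of raising the field is that of \cite{bdz95,ffm26}, and the damping of a finite-rank component follows \cite{ffm25}.

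To show that no strategy is better, we use Talagrand's inequality to write
\[ \tilde f_T=f+\bar f+v,\qquad\|\bar f\|_H^2+\E\|v\|_H^2\le2\theta(T), \]
where $\bar f=\E\tilde f_T$ is deterministic and $v$ is centred. Bounding the measure of a set through a transport cost is an idea of Marton \cite{mar86}. Wherever $f$ dips below $-\bar f$, the correction $v$ must fill the hole. So $v$ correlates with a random measure placed on these dips. Since $v$ is centred, only the fluctuation of that measure matters. If the dips are selected using light frequencies alone, this fluctuation has small energy. It follows that $\|v\|_H$ is too large unless $\bar f\ge(1-\eps)\ell_T$ on nearly all cells.

We then smooth by convolution, as in \cite{ffm26}. Here the smoothing acts only on the deterministic non-negative function $\bar f$. No random approximation error has to be controlled, which is why $\ell_T$ may grow arbitrarily slowly.

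\subsection{Further remarks and open problems}
Neither half of \eqref{e:split} can simply be dropped. For the first, \cite[Proposition 1.1]{ffm26} gives a field satisfying (F1) and (F3) for which $\theta(T)/(C_TL_T)$ has no limit. For the second, let $X$ have spectral density $|\lambda|^{\alpha-1}\id_{[-1,1]}$ with $\alpha\in(0,1)$, and put $f(x_1,x_2)=X(x_1)$. Almost every frequency of $f$ is light, and $L_T\sim(2-\alpha)\log T$. However, $\theta(T)$ and $C_T$ are those of $X$, so $\theta(T)\sim\|\mu\|(1-\alpha)C_T\log T$.

We do not know the constant for a general singular measure outside \eqref{e:split}. We also do not prove the pointwise forms of entropic repulsion proposed in \cite{ffm26} for regular fields.

\subsection{Outline of the paper}
Section \ref{s:prelim} contains the tools. Theorems \ref{t:bounds} and \ref{t:var} are proved in Section \ref{s:bounds}, Theorem \ref{t:er} in Section \ref{s:er}, and Theorem \ref{t:marg} in Section \ref{s:marg}. Section \ref{s:reg} constructs regular sets and proves Proposition \ref{p:counter}.

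\section{Preliminary results}\label{s:prelim}

\subsection{Gaussian inequalities}
We use five known facts. In the last two, $\theta(D)<\infty$ and $\tilde f$ denotes $f$ conditioned to be non-negative on $D$.
\begin{enumerate}[(G1)]
\item For $h\in H$ and a symmetric Borel set $S$, $\ \P[f-h\in S]\ge e^{-\|h\|_H^2/2}\,\P[f\in S]$. This follows from the Cameron--Martin formula and Jensen's inequality.
\item (Borell--TIS.) If $X$ is a continuous centred Gaussian field on a compact set, with variance at most $\sigma^2$, then $\P[\sup|X|>\E\sup|X|+y]\le e^{-y^2/2\sigma^2}$ for $y\ge0$.
\item (Gaussian correlation inequality \cite{roy14}.) Closed symmetric convex sets are positively correlated under a centred Gaussian measure.
\item (Brascamp--Lieb \cite{bl76}.) Conditioning a Gaussian measure on a closed convex set does not increase the variance of a linear functional. Thus $\var[\tilde f(x)]\le K(0)$.
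\item (Talagrand \cite{tal96}; see \cite{fu04} for Gaussian measures on Fr\'echet spaces.) If the law of $f'$ has relative entropy $\mathcal H<\infty$ with respect to that of $f$, there is a coupling with $f'-f\in H$ and $\E\|f'-f\|_H^2\le2\mathcal H$. For $f'=\tilde f$ the relative entropy equals $\theta(D)$.
\end{enumerate}

\subsection{Energy and capacity}
For a compactly supported signed measure $\nu$ and $h\in H$, we have
\begin{equation}\label{e:rep}
\int h\,d\nu=\langle h,K*\nu\rangle_H,\qquad E[\nu]:=\|K*\nu\|_H^2=\int|\F[\nu]|^2d\mu=\var\Big[\int f\,d\nu\Big].
\end{equation}
We also use the classical duality $1/\capa(D)=\min_{\nu\in\mathcal P(D)}E[\nu]$; see \cite[Proposition A.1]{ffm26}. A minimiser is called an \emph{equilibrium measure}.

\begin{lemma}\label{l:cap}
We have $\capa(D)\ge1/K(0)$ for every non-empty compact $D$, and $C_T\le4/\mu[B(\frac1{6T})]$.
\end{lemma}
\begin{proof}
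For the first bound take $\nu$ to be a point mass. For the second, let $B=B(\frac1{6T})$ and $h=2\F[\id_B\,d\mu]/\mu[B]$. Then $\|h\|_H^2=4/\mu[B]$, and $h\ge2\cos(\pi/3)=1$ on $B(T)$.
\end{proof}

\subsection{Correlation matrices}\label{ss:mat}
Fix a bounded symmetric Borel set $\Lambda$ of frequencies with $\sigma^2:=\mu[\Lambda]>0$. Let $g$ be the spectral projection of $f$ onto $\Lambda$. It is a measurable function of $f$, it has spectral measure $\mu|_\Lambda$, and it is independent of $f-g$. Let $r=\sigma^{-2}\F[\mu|_\Lambda]$ be its correlation function.

Call points $x_1,\dots,x_n$ \emph{scattered} if they can be assigned to distinct cubes $z+[-\frac12,\frac12]^d$, $z\in\Z^d$, that contain them. Any unit ball then contains a bounded number of them, counted with multiplicity. Let $R=(r(x_i-x_j))_{i,j}$, let $R^{\circ k}$ be its $k$th entrywise power, and let $\|\cdot\|$ denote the operator norm of a matrix.

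\begin{lemma}[A large sieve bound]\label{l:sieve}
There is $c=c(\mu,\Lambda)$ such that, for all $T\ge1$ and all scattered points in $B(T)$,
\[ \|R\|\le c\,T^db_T,\qquad\text{where }b_T:=\sup_\lambda\mu|_\Lambda\big[\lambda+B(\tfrac1{2T})\big]. \]
\end{lemma}
\begin{proof}
In the discrete case view $\mu$ as a measure on $[-\frac12,\frac12)^d\subset\R^d$. Fix a Schwartz function $\phi$ with $\F[\phi]=1$ on $\{|x|\le2\}$, and let $\rho_T(\lambda)=T^d\int_\Lambda\phi(T(\lambda-\xi))\,d\mu(\xi)$. Then $\F[\rho_T]=\sigma^2r$ on $B(2T)$. Since $\Lambda$ is bounded, $1+T|\lambda-\xi|\ge c(1+|\lambda|)$ for $\xi\in\Lambda$. Therefore
\[ |\rho_T(\lambda)|\le\frac{cT^d}{(1+|\lambda|)^{d+1}}\int_\Lambda\frac{d\mu(\xi)}{(1+T|\lambda-\xi|)^{d+1}}\le\frac{cT^db_T}{(1+|\lambda|^2)^{(d+1)/2}}. \]
The Fourier transform of $(1+|\lambda|^2)^{-(d+1)/2}$ is a multiple of $e^{-2\pi|x|}$. So for $a\in\R^n$,
\[ \sigma^2a^{\mathsf T}Ra=\int\Big|\sum_ja_je^{-2\pi i\langle\lambda,x_j\rangle}\Big|^2\rho_T(\lambda)\,d\lambda\le cT^db_T\sum_{j,l}a_ja_le^{-2\pi|x_j-x_l|}. \]
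The last matrix has bounded row sums, and hence bounded norm.
\end{proof}

\begin{corollary}\label{c:light}
Assume \eqref{e:sing}, and let $\Lambda_0$ be a symmetric Borel set of light frequencies of positive mass. For every $\eps\in(0,1)$ we can choose $\Lambda\subset\Lambda_0$ and $\kappa\in(0,1]$ such that $\sigma^2\ge(1-\eps)\mu[\Lambda_0]$ and, for large $T$ and all scattered points in $B(T)$,
\begin{equation}\label{e:R}
\|R\|\le c\,e^{(1-\kappa)L_T}.
\end{equation}
\end{corollary}
\begin{proof}
Let $\Lambda_j$ be the set of $\lambda\in\Lambda_0\cap B(j)$ with $C_T\mu[\lambda+B(1/T)]\le e^{-L_T/j}$ for all $T\ge j$. For large $j$ these sets increase to $\Lambda_0$. Take $\Lambda=\Lambda_j$ and $\kappa=1/j$ with $j$ large. A ball of radius $\frac1{2T}$ that meets $\Lambda$ lies in a ball of radius $\frac1T$ centred in $\Lambda$. Hence $T^db_T\le e^{(1-\kappa)L_T}$, and Lemma \ref{l:sieve} applies.
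\end{proof}

\begin{lemma}[High powers]\label{l:high}
Assume \eqref{e:sing}. Suppose that $\Lambda\subset\Lambda_0$ and that $\mu|_{\Lambda_0}$ has sparse correlations. For each fixed $\delta\in(0,1)$, uniformly over $k\ge2$ and scattered points in $B(T)$,
\[ \|R^{\circ k}\|\le e^{o(L_T)}+\delta^{k-2}\|R\|. \]
\end{lemma}
\begin{proof}
Let $K_0=\F[\mu|_{\Lambda_0}]$. Approximate $\id_\Lambda$ in $L^1(\mu|_{\Lambda_0})$ by a trigonometric polynomial. This shows that $r$ is uniformly within $\delta/4$ of a linear combination of finitely many translates of $K_0$. So there is $\delta'>0$ such that, wherever $|r|>\delta/2$, one of these translates exceeds $\delta'$ in absolute value. Hence the set $\{x\in B(2T+1):|r(x)|>\delta/2\}$ has volume at most $e^{o(L_T)}$.

By uniform continuity, this set contains a ball of fixed radius around each $x_i-x_j$ with $|R_{ij}|>\delta$. For fixed $i$ these balls have bounded overlap. So each row of $R$ has at most $e^{o(L_T)}$ such entries. The other entries contribute to $\sum_j|R_{ij}|^k$ at most
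\[ \delta^{k-2}\sum_jR_{ij}^2=\delta^{k-2}(R^2)_{ii}\le\delta^{k-2}\|R\|, \]
where we used $R^2\preceq\|R\|R$ and $R_{ii}=1$. The norm of a symmetric matrix is at most its largest absolute row sum.
\end{proof}

\section{Bounds on the persistence probability}\label{s:bounds}

\subsection{The cost of raising and damping}
Let $a_0=\E\sup_{[-1/2,1/2]^d}|f|$, which is finite.

\begin{lemma}\label{l:strat}
Let $D$ have finite capacity, and let $V$ be an $N$-dimensional subspace of the closed linear span of the variables $f(x)$. Suppose that $t\in(0,1)$ and $s>0$ satisfy
\[ \var[f(x)\,|\,V]+t^2K(0)\le s^2\qquad\text{for all }x\in D. \]
Then for every $h\in H$ with $h\ge0$ on $D$,
\[ \theta(D)\le\tfrac12\|h+(a_0+2s)h_D\|_H^2+\sum_{Q\text{ cell of }D}e^{-(\min_Qh)^2/2s^2}+N\log(1/t). \]
\end{lemma}
\begin{proof}
Let $h'=h+(a_0+2s)h_D$. If $|f-h'|\le h'$ on $D$, then $f\ge0$ on $D$. So (G1) gives
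\[ \theta(D)\le\tfrac12\|h'\|_H^2-\log\P[|f|\le h'\text{ on }D]. \]
Let $Y=\E[f\,|\,V]$ and $X=(f-Y)+tY$. The field $Y$ is a linear function of a standard Gaussian vector $\zeta\in\R^N$ that is independent of $f-Y$. The density of $t\zeta$ is at most $t^{-N}$ times that of $\zeta$. Hence
\[ \P[|f|\le h'\text{ on }D]\ge t^N\,\P[|X|\le h'\text{ on }D]. \]
On $D$ the variance of $X$ is at most $s^2$. Since $X=tf+(1-t)\E[f\,|\,f-Y]$, Jensen's inequality gives $\E\sup_Q|X|\le a_0$ for each cell $Q$. By (G2), the event $\{|X|\le h'\text{ on }Q\}$ fails with probability at most
\[ e^{-(\min_Qh+2s)^2/2s^2}\le e^{-2}e^{-(\min_Qh)^2/2s^2}. \]
To finish, apply (G3) to these events and use $-\log(1-y)\le2y$ for $y\in[0,\frac12]$.
\end{proof}

\subsection{Proof of Theorem \ref{t:bounds} -- Part I: Lower bound on the probability}
Fix $\eps,\eta>0$, and fix $t\in(0,1)$, independent of $\eta$, with $(4\pi^2+1)t^2K(0)\le\eps/2$. Let
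\[ G_T=\{\lambda:\eta\,C_TL_T\,\mu[\lambda+B(1/T)]\ge1\}. \]
Each heavy frequency lies in $G_T$ for all large $T$. Hence $\mu[G_T^c]\le m^++\eps/2$ eventually.

A family of disjoint balls of radius $1/T$ centred in $G_T$ has at most $\eta K(0)C_TL_T$ members. Doubling the radii in a maximal family gives a cover of $G_T$. So $G_T$ can be partitioned into at most $c\,t^{-d}\eta\,C_TL_T$ Borel sets $P_j$ of diameter at most $t/T$, with $c$ independent of $\eta$. Choose $\lambda_j\in P_j$.

The map $e_x:=e^{-2\pi i\langle\cdot,x\rangle}\mapsto f(x)$ extends to an isometry from $L^2(\mu)$ onto the closed complex span of the field. Let $V$ be spanned by the real and imaginary parts of the images of the $\id_{P_j}$. For $x\in B(T)$,
\[ \var[f(x)\,|\,V]\le\Big\|e_x-\sum_je_x(\lambda_j)\id_{P_j}\Big\|_{L^2(\mu)}^2\le\mu[G_T^c]+4\pi^2t^2K(0). \]
Thus Lemma \ref{l:strat} applies with $s^2=m^++\eps$. Taking $h=s\sqrt{2L_T}\,h_T$ gives
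\[ \theta(T)\le\tfrac12\big(s\sqrt{2L_T}+a_0+2s\big)^2C_T+cT^de^{-L_T}+c\,t^{-d}\log(1/t)\,\eta\,C_TL_T. \]
The middle term equals $cC_T$. Divide by $C_TL_T$ and let $T\to\infty$, then $\eta\to0$, and then $\eps\to0$. \qed

\smallskip
In particular, \eqref{e:sing} alone implies
\begin{equation}\label{e:apriori}
\theta(T)\le T^de^{-L_T+o(L_T)}.
\end{equation}

\subsection{Coupling the conditioned field}
Let $\theta(D)<\infty$, and couple $\tilde f$ with $f$ as in (G5). The mean of the $H$-valued variable $\tilde f-f$ is the function $\bar f(x)=\E[\tilde f(x)]$. Hence $\bar f\in H$, $\bar f\ge0$ on $D$, and
\begin{equation}\label{e:coup}
\tilde f=f+\bar f+v,\qquad\E v=0,\qquad\|\bar f\|_H^2+\E\|v\|_H^2\le2\theta(D).
\end{equation}
The following lemma is the main step. It assumes nothing about how $v$ depends on $f$. We use the notation of Section \ref{ss:mat}, and write $\mathrm{He}_k$ for the orthonormal Hermite polynomials.

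\begin{lemma}[Testing against a random measure]\label{l:key}
Let $x_1,\dots,x_n\in D$, and let $\chi_i=\sum_{k\ge0}a_{ik}\mathrm{He}_k(g(x_i)/\sigma)$ be square-integrable. Then
\begin{equation}\label{e:key1}
\Big(\sum_i\E[\chi_iv(x_i)]\Big)^2\le K(0)\,\E\|v\|_H^2\,\sum_{k\ge1}\|R^{\circ k}\|\sum_ia_{ik}^2,
\end{equation}
and $\|R^{\circ k}\|\le\|R\|$ for all $k\ge1$. If $\chi_i\ge0$, then also
\begin{equation}\label{e:key2}
\E[\chi_iv(x_i)]\ge-\E\big[\chi_i\,\big(g(x_i)+\bar f(x_i)\big)\big].
\end{equation}
\end{lemma}
\begin{proof}
Define the random signed measure $\nu=\sum_i(\chi_i-\E\chi_i)\delta_{x_i}$. Since $v$ is centred, \eqref{e:rep} gives $\sum_i\E[\chi_iv(x_i)]=\E\langle v,K*\nu\rangle_H$. By Cauchy--Schwarz, the square of this is at most $\E\|v\|_H^2$ times
\[ \E\|K*\nu\|_H^2=\sum_{i,j}K(x_i-x_j)\cov(\chi_i,\chi_j)=\sum_{k\ge1}\sum_{i,j}K(x_i-x_j)R_{ij}^k\,a_{ik}a_{jk}. \]
For positive semi-definite matrices $M$ and $M'$, the Schur product theorem gives $M\circ(\|M'\|I-M')\succeq0$. Therefore $\|M\circ M'\|\le\|M'\|\max_iM_{ii}$. The choice $M=(K(x_i-x_j))$, $M'=R^{\circ k}$ proves \eqref{e:key1}. The choice $M=R^{\circ(k-1)}$, $M'=R$ proves $\|R^{\circ k}\|\le\|R\|$.

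For \eqref{e:key2}, multiply the inequality $f(x_i)+\bar f(x_i)+v(x_i)\ge0$ by $\chi_i$ and take expectations. Since $f-g$ is centred and independent of $g$, we have $\E[\chi_if(x_i)]=\E[\chi_ig(x_i)]$.
\end{proof}

\subsection{Proof of Theorem \ref{t:bounds} -- Part II: Upper bound on the probability}
We prove the following statement about $\bar f=\E\tilde f_T$, which is used again in Section \ref{s:er}.

\begin{proposition}[Height of the conditional mean]\label{p:height}
In the setting of Theorem \ref{t:bounds}{\rm(ii)}, for every $\eps\in(0,\frac12)$ there is $\gamma>0$ with the following property. For all large $T$, some $\nu\in\mathcal P(B(T))$ satisfies
\[ E[\nu]\le1/C_{T_\gamma}\qquad\text{and}\qquad\int\bar f\,d\nu\ge(1-2\eps)\sqrt{2m^-L_T}. \]
\end{proposition}

By \eqref{e:coup} and \eqref{e:rep}, this gives
\[ 2\theta(T)\ge\|\bar f\|_H^2\ge\Big(\int\bar f\,d\nu\Big)^2\Big/E[\nu]\ge2(1-2\eps)^2m^-C_{T_\gamma}L_T, \]
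which is Theorem \ref{t:bounds}(ii) after renaming $\eps$.

\begin{proof}[Proof of Proposition \ref{p:height}]
Take $\Lambda$ and $\kappa$ from Corollary \ref{c:light}, so that $\sigma^2\ge(1-\eps)m^-$. Write $L=L_T$, let $Z$ be standard normal, and set
\[ \tau=\sqrt{2(1-\eps)L},\qquad p=\P[Z\le-\tau]=e^{-(1-\eps)L+o(L)}. \]
Call a cell of $B(T)$ \emph{low} if it contains a point where $\bar f\le\sigma(\tau-1)$. Let $n$ be the number of low cells, and choose such a point $x_i$ in each. These points are deterministic and scattered. Put
\[ \chi_i=\id\{g(x_i)\le-\sigma\tau\}=\sum_{k\ge0}a_k\mathrm{He}_k(g(x_i)/\sigma),\qquad\text{so that }\sum_ka_k^2=p. \]
By \eqref{e:key2}, $\E[\chi_iv(x_i)]\ge\sigma p$. So \eqref{e:key1} and \eqref{e:coup} give
\begin{equation}\label{e:count}
\sigma^2p^2n\le2K(0)\,\theta(T)\sum_{k\ge1}a_k^2\,\|R^{\circ k}\|.
\end{equation}
Let $q=\kappa/8$, and define $\beta>0$ by $\beta\log(1/q)=\kappa/4$. We split the sum at $k=\beta L$.

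\medskip
\textbf{Bounding the low degrees.} We use the standard argument behind the level-$k$ inequalities \cite[Chapter 9]{od14}. Let $Z,Z'$ be jointly Gaussian standard normals with correlation $q$. Then
\[ \sum_kq^ka_k^2=\P[Z\le-\tau,\,Z'\le-\tau]\le\P[Z+Z'\le-2\tau]\le e^{-\tau^2/(1+q)}\le e^{-\tau^2+2qL}. \]
Since $e^{-\tau^2}=p^2e^{o(L)}$ and $q^{-\beta L}=e^{2qL}=e^{\kappa L/4}$, we get $\sum_{k\le\beta L}a_k^2\le p^2e^{\kappa L/2+o(L)}$. Together with \eqref{e:R}, this yields
\[ \sum_{1\le k\le\beta L}a_k^2\,\|R^{\circ k}\|\le p^2e^{(1-\kappa/2)L+o(L)}. \]

\textbf{Bounding the high degrees.} Apply Lemma \ref{l:high} with $\delta=e^{-1/\beta}$. For $k>\beta L$, \eqref{e:R} gives $\delta^{k-2}\|R\|\le c$. Hence
\[ \sum_{k>\beta L}a_k^2\,\|R^{\circ k}\|\le p\,e^{o(L)}=p^2e^{(1-\eps)L+o(L)}. \]

\textbf{Concluding the proof.} Insert these two bounds and \eqref{e:apriori} into \eqref{e:count}. We obtain
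\[ n\le T^de^{o(L)}\big(e^{-\kappa L/2}+e^{-\eps L}\big). \]
Let $\gamma=\min\{\kappa,\eps\}/(4d)$ and $S=Te^{-\gamma L}$. Then $n=o(S^d)$ and $T_\gamma=T-S$.

Let $U$ be the uniform probability measure on $B(S)\cap\Z^d$, a set of at least $cS^d$ points. For $x\in B(T_\gamma)$, the points $x+z$ with $z\in B(S)\cap\Z^d$ all lie in $B(T)$, and at most $2^dn$ of them lie in low cells. Since $\bar f\ge0$ on $B(T)$, for large $T$ we have, uniformly in $x\in B(T_\gamma)$,
\[ \int\bar f(x+z)\,dU(z)\ge(1-o(1))\,\sigma(\tau-1)\ge(1-2\eps)\sqrt{2m^-L}. \]
Take $\nu=\nu'*U$, where $\nu'$ is an equilibrium measure of $B(T_\gamma)$. The last display gives the bound on $\int\bar f\,d\nu$. Since $|\F[U]|\le1$, we also have $E[\nu]\le E[\nu']=1/C_{T_\gamma}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:var}}
Fix $\eps>0$. It suffices to find $A$, independent of $D$, such that
\[ \theta(D)\le(1+\eps)^3\Psi(D)+A\capa(D)\qquad\text{and}\qquad\Psi(D)\le(1+\eps)^3\theta(D)+A\capa(D). \]
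For both we use that, for $h\in H$ and $b\ge0$,
\begin{equation}\label{e:young}
\|(1+\eps)h+bh_D\|_H^2\le(1+\eps)^3\|h\|_H^2+(1+\eps^{-1})\,b^2\capa(D).
\end{equation}

\textbf{Bounding $\theta$.} By (F2), there is a finite symmetric set of atoms outside which $\mu$ has mass at most $(1+\eps)m$. Let $V$ be spanned by the Gaussian coefficients of these atoms, and choose $t\in(0,1)$ with $t^2K(0)\le\eps m$. Let $h$ be a competitor in the definition of $\Psi(D)$. Apply Lemma \ref{l:strat} to $(1+\eps)h$ with $s^2=(1+\eps)^2m$. The sum over cells that appears is the one in the definition of $\Psi$. The term $N\log(1/t)$ does not depend on $D$, so it is at most $c\capa(D)$ by Lemma \ref{l:cap}. The first inequality now follows from \eqref{e:young}. In particular $\theta(D)<\infty$.

\medskip
\textbf{Bounding $\Psi$.} Choose a bounded symmetric $\Lambda$ such that $\mu|_\Lambda$ has a bounded density and $\sigma^2>m/(1+\eps)^2$. By Lemma \ref{l:sieve}, $\|R\|\le c$ for all scattered points. In each cell of $D$ choose a point $x_i$ that minimises $\bar f$. Put
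\[ y_i=\bar f(x_i)\ge0,\qquad\chi_i=(-g(x_i)-y_i)_+,\qquad J=\sum_i\E[\chi_i^2]. \]
By \eqref{e:key2}, $\sum_i\E[\chi_iv(x_i)]\ge J$. Then \eqref{e:key1} gives $J^2\le cJ\,\E\|v\|_H^2$. By the choice of $\sigma$,
\[ \E[\chi_i^2]\ge\P[g(0)\le-y_i-1]\ge c\,e^{-(1+\eps)^2y_i^2/2m}. \]
So there is $b\ge0$, independent of $D$, such that
\[ \tfrac12\E\|v\|_H^2\ge e^{-b^2/2m}\sum_ie^{-(1+\eps)^2y_i^2/2m}\ge\sum_ie^{-((1+\eps)y_i+b)^2/2m}. \]
The function $h=(1+\eps)\bar f+bh_D$ is at least $(1+\eps)y_i+b$ on the $i$th cell. Hence $\Psi(D)\le\frac12\|h\|_H^2+\frac12\E\|v\|_H^2$. The second inequality follows from \eqref{e:young} and \eqref{e:coup}. \qed

\section{Entropic repulsion}\label{s:er}

We prove Theorem \ref{t:er} for the coupling \eqref{e:coup} with $D=B(T)$.

\subsection{The profile}
Let $T\to\infty$ in a regular set. Fix $\eps\in(0,\frac12)$, and take $\nu$ from Proposition \ref{p:height} with $m^-=m$. Put $h=C_T\,(K*\nu)$. By \eqref{e:rep} and regularity,
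\[ \|h\|_H^2\le(1+o(1))C_T,\qquad\langle\bar f,h\rangle_H\ge(1-2\eps)\ell_TC_T,\qquad\langle h_T,h\rangle_H\ge C_T. \]
Since $\|h_T\|_H^2=C_T$, the first and third bounds give $\|h-h_T\|_H^2=o(C_T)$. By Theorem \ref{t:bounds}(i), $\E\|\tilde f_T-f\|_H^2\le2\theta(T)\le(1+o(1))\ell_T^2C_T$. Therefore
\begin{align*}
\E\|\tilde f_T-f-\ell_Th\|_H^2&=\E\|\tilde f_T-f\|_H^2-2\ell_T\langle\bar f,h\rangle_H+\ell_T^2\|h\|_H^2\\
&\le(4\eps+o(1))\,\ell_T^2C_T.
\end{align*}
The coupling does not depend on $\eps$, so \eqref{e:er} follows.

For the statement about $\eta_T$, \eqref{e:rep} and \eqref{e:er} show that $\int(\tilde f_T-f-\ell_Th_T)\,d\eta_T$ has second moment $o(\ell_T^2C_T)E[\eta_T]=o(\ell_T^2)$. The variance of $\int f\,d\eta_T$ is bounded by Lemma \ref{l:cap}, and $\ell_T\to\infty$. This proves (i).

\subsection{The fluctuations}
By (G4), $\E(f(x)+v(x))^2\le\E f(x)^2$. Hence
\[ \E v(x)^2\le-2\,\E[f(x)v(x)],\qquad\text{and so}\qquad\E v(x)^2\le4K(0). \]
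Given $\eps>0$, use Corollary \ref{c:light} to choose $\Lambda$ satisfying \eqref{e:R} with $\mu[\Lambda^c]\le\eps$. In each of the $n\le cT^d$ cells, choose $x_i$ maximising the continuous function $\E v(x)^2$. Writing $f=g+(f-g)$ and using Cauchy--Schwarz, we get
\[ \sum_i\E v(x_i)^2\le2\Big|\sum_i\E[g(x_i)v(x_i)]\Big|+4n\sqrt{\eps K(0)}. \]
Apply \eqref{e:key1} with $\chi_i=g(x_i)$. By \eqref{e:apriori} and \eqref{e:R}, the first term is at most
\[ c\big(\theta(T)\,n\,\|R\|\big)^{1/2}\le T^de^{-\kappa L_T/2+o(L_T)}=o(T^d). \]
Divide by $T^d$, let $T\to\infty$, and then let $\eps\to0$. This proves (ii). \qed

\section{Scaling of the capacity for marginal singularities}\label{s:marg}

In this section we prove Theorem \ref{t:marg}. In the discrete case we again view $\mu$ as a measure on $[-\frac12,\frac12)^d$. Define $\mu_T[\,\cdot\,]=T^dw(T)^{-1}\mu[\,\cdot/T]$. For Karamata's theorem and Potter's bounds see \cite[Section 1.5]{bgt87}.

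\begin{lemma}\label{l:vague}
In each case of Theorem \ref{t:marg}, $\mu_T$ converges vaguely to Lebesgue measure. Moreover, $\int\phi\,d\mu_T\to\int\phi$ for every Schwartz function $\phi$.
\end{lemma}
\begin{proof}
In case (i), let $\phi\in C_c^\infty(\R^d)$. For large $T$, Parseval's identity gives
\[ \int\phi\,d\mu_T=\frac1{w(T)}\int K(x)\,\F[\phi](x/T)\,dx, \]
with a sum in the discrete case. Replace $\F[\phi](x/T)$ by $\F[\phi](0)\id_{B(T)}(x)$. By Karamata's theorem, this changes the last integral by at most
\[ c\int|K(x)|\min\{|x|/T,\,T/|x|\}\,dx=O(T^dk(T))=o(w(T)). \]
So the limit is $\F[\phi](0)=\int\phi$.

In case (ii), the density $\rho(\xi/T)/w(T)$ tends to $1$ for each $\xi\ne0$. By Potter's bounds it is at most $c|\xi|^{-1/2}$ on any fixed ball, so dominated convergence applies. In case (iii), $\mu_T[B(y)]\to\omega_dy^d$ for every $y>0$. Every subsequential vague limit is radial, so it must be Lebesgue measure.

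In all cases we conclude that $\mu[B(1/T)]\sim\omega_dT^{-d}w(T)$. By Potter's bounds and $\|\mu\|<\infty$, this gives $\mu_T[B(y)]\le cy^{d+1}$ for all $y\ge1$ and large $T$. The convergence therefore extends to Schwartz functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:marg}]
Lemma \ref{l:vague} implies \eqref{e:sing}. Fix $\eps>0$.

\medskip
\textbf{Upper bound on the capacity.} Functions with compactly supported Fourier transform are dense in the Schwartz space. So there is such a function $\phi$, real and even, with $\phi>1$ on the closed unit ball of $\R^d$ and $\|\phi\|_{L^2}^2<\omega_d+\eps$. Let
\[ h(x)=\int e^{2\pi i\langle\xi,x/T\rangle}\F[\phi](\xi)\,d\mu_T(\xi). \]
By Lemma \ref{l:vague} and equicontinuity in $x/T$, we have $h(x)-\phi(x/T)\to0$ uniformly on $B(T)$. Hence $h\ge1$ on $B(T)$ eventually, and
\[ C_T\le\|h\|_H^2=\frac{T^d}{w(T)}\int|\F[\phi]|^2d\mu_T\le(\omega_d+\eps+o(1))\frac{T^d}{w(T)}. \]

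\textbf{Lower bound on the capacity.} Let $\psi$ be a smooth probability density supported in the unit ball, with $\|\psi\|_{L^2}^2<\omega_d^{-1}+\eps$. Let $\nu$ have density $T^{-d}\psi(x/T)$. In the continuous case $\F[\nu](\lambda)=\F[\psi](T\lambda)$. In the discrete case, Poisson summation gives the same identity up to an error $O(T^{-d})$, uniformly on $[-\frac12,\frac12)^d$. In both cases $\|\nu\|\to1$ and
\[ E[\nu]\sim\frac{w(T)}{T^d}\int|\F[\psi]|^2d\mu_T\sim\frac{w(T)}{T^d}\|\psi\|_{L^2}^2. \]
Now use $C_T\ge\|\nu\|^2/E[\nu]$.

\medskip
Letting $\eps\to0$ gives $C_T\sim\omega_dT^d/w(T)$. Thus $C_T$ is regularly varying, $[1,\infty)$ is regular, and $L_T\sim\log w(T)$. Theorem \ref{t:main} completes the proof.
\end{proof}

\section{Regular and exceptional radii}\label{s:reg}

\subsection{Most radii are regular}

\begin{proposition}\label{p:reg}
Under \eqref{e:sing} there is a regular set $\mathcal R$ with $\int_{\mathcal R\cap[1,X]}dT/T\sim\log X$ as $X\to\infty$.
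\end{proposition}
\begin{proof}
The function $G(t)=\log C_{e^t}$ is non-decreasing. By Lemma \ref{l:cap}, $-c\le G(t)\le d\cdot t+c$ for $t\ge0$. Let $t_0\ge1$ be such that $L_{e^t}\ge1$ for $t\ge t_0$, and for such $t$ put
\[ \Delta(t)=G(t)-G(t-1/L_{e^t})\ge0. \]
For each fixed $\delta\in(0,1)$ we have $\Delta(t)\le G(t)-G(t-\delta)$ eventually. Hence
\[ \int_{t_0}^y\Delta(t)\,dt\le\delta G(y)+O(1)\le\delta\, d\cdot y+O(1). \]
So the Ces\`aro means of $\Delta$ tend to zero. By the Koopman--von Neumann lemma, $\Delta(t)\to0$ along a set of density one. Let $\mathcal R$ be the image of this set under $t\mapsto e^t$. For every $\gamma>0$ we have $1-e^{-\gamma L_T}\ge e^{-1/L_T}$ eventually. Therefore $1\le C_T/C_{T_\gamma}\le e^{\Delta(\log T)}$, which tends to $1$ along $\mathcal R$.
\end{proof}

\subsection{Radii at which the logarithm disappears}
We now prove Proposition \ref{p:counter}. The spectrum is a variant of the one in \cite[Proposition 6.1]{ffm26}, where atoms at odd multiples of a small frequency are used to make the capacity jump. We tune the scales so that the jump has size $\log T$ and comes from a boundary layer whose width is at most of the order of the capacity. The field then need not be raised on that layer.

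\begin{proof}[Proof of Proposition \ref{p:counter}]
Let $T_0=3$. For $i\ge1$, put $S_i=T_{i-1}(\log T_{i-1})^{1/\alpha}$, and let $T_i$ be an odd multiple of $T_{i-1}$ so large that $S_i\le T_i^{\alpha/2}$. Define
\[ \mu=\id_{[-1/2,1/2]}\,d\lambda+\sum_{i\ge1}\mu_i,\qquad\mu_i=T_i^{-\alpha}\sum_{k\text{ odd},\ |k|\le T_i/S_i}|k|^{\alpha-1}\delta_{k/(4T_i)}. \]
Set $W_i=S_{i+1}^\alpha=T_i^\alpha\log T_i$. Since $\|\mu_i\|\asymp S_i^{-\alpha}$ and $S_{i+1}\ge S_i^2$, we have
\begin{equation}\label{e:tail}
\sum_{j>i}\|\mu_j\|\le c/W_i.
\end{equation}
Thus $\mu$ is the spectral measure of a smooth SGF on $\R$, and of an SGF on $\Z$. Both satisfy (F2) with $m=1$, and the argument below applies to both.

\medskip
\textbf{The singularity.} Let $\frac1{4T_i}\le\delta<\frac1{4T_{i-1}}$. The measures $\mu_j$ with $j<i$ do not charge $B(\delta)$, and $\mu_i[B(\delta)]\asymp\min\{\delta,1/S_i\}^\alpha$. Also $S_i^{-\alpha}\ge\delta^\alpha/\log(1/\delta)$ and $1/W_i\le c\delta^\alpha$. By \eqref{e:tail},
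\[ c^{-1}\delta^\alpha/\log(1/\delta)\le\mu[B(\delta)]\le c\delta^\alpha, \]
so (F1) holds. From now on $i$ is large and $T=T_i+W_i$.

\medskip
\textbf{Bounding the capacity.} Let $U$ be the uniform probability measure on $B(W_i)$, and let $\nu=\frac12(\delta_{-T_i}+\delta_{T_i})*U\in\mathcal P(B(T))$. Then $\F[\nu](\lambda)=\cos(2\pi T_i\lambda)\F[U](\lambda)$. This vanishes on the support of $\mu_j$ for each $j\le i$, because $T_i/T_j$ is odd. By Plancherel's theorem and \eqref{e:tail}, $E[\nu]\le c/W_i$. Hence
\begin{equation}\label{e:jump}
W_i\le c\,C_T.
\end{equation}

\textbf{Bounding the cost.} Let $u$ be the function on $\R$ that equals $\id\{|x|\le T_i-2W_i\}$ on $[-T_i,T_i]$ and satisfies $u(x+2T_i)=-u(x)$. It has period $4T_i$, satisfies $|u|\le1$, and is non-negative on $\{|x|<T_i+2W_i\}$. Its $k$th Fourier coefficient vanishes for even $k$, and is at most $c/|k|$ in absolute value for odd $k$. Let $P$ be its Fej\'er mean of degree $\lfloor T_i/S_i\rfloor$. All frequencies of $P$ are atoms of $\mu_i$, so $P\in H$ and
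\[ \|P\|_H^2\le c\sum_{k\text{ odd}}\frac{|k|^{-2}}{T_i^{-\alpha}|k|^{\alpha-1}}\le c\,T_i^\alpha. \]
The Fej\'er kernel is a probability density on $[-2T_i,2T_i]$, bounded by $cS_i/y^2$ at the point $y$. Its mass outside $(-W_i,W_i)$ is thus at most $cS_i/W_i\le cT_i^{-\alpha/2}$. It follows that
\[ P\ge\tfrac12\ \text{ on }B(T_i-3W_i),\qquad P\ge-cT_i^{-\alpha/2}\ \text{ on }B(T). \]
Hence $h=4\sqrt{\log T_i}\,P+h_T$ is non-negative on $B(T)$. It is at least $2\sqrt{\log T_i}$ on all but $cW_i$ cells. Using $h$ as a competitor and applying \eqref{e:jump}, we get
\[ \Psi(B(T))\le c\big(T_i^\alpha\log T_i+C_T+T_i\cdot T_i^{-2}+W_i\big)\le c\,C_T. \]
Theorem \ref{t:var} now gives $\theta(T)\le c\,C_T$.

Finally, the definition of capacity gives $(\min_{B(T)}\bar f)^2C_T\le\|\bar f\|_H^2$, and this is at most $2\theta(T)$ by \eqref{e:coup}. Hence $\min_{B(T)}\E\tilde f_T\le c$.
\end{proof}

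\end{document}
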